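\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\TC}{\mathbf{TC}}
\newcommand{\TCS}{\mathbf{TC}^S}
\newcommand{\cl}{\mathrm{cl}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Motion Planning Through a Fixed Mid-point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of M. Farber and M. Grant says that the symmetric topological
complexity with constant mid-point map of a closed aspherical manifold is
greater than twice its mod 2 cup-length. We prove this by computing one cup
product in the ordinary cohomology of $X\times X$. The argument needs no
equivariant cohomology, category weight or asphericity, and it applies to
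every path-connected Euclidean neighbourhood retract $X$ and every field of
coefficients.
\end{abstract}

\maketitle

\section{Introduction}

To plan the motion of a robot with configuration space $X$ is to choose, for
each pair of states $A,B\in X$, a path leading from $A$ to $B$. In general
the choice cannot depend continuously on $(A,B)$, and one asks how many
continuous rules are needed. The count is made with an invariant introduced
by A.\ S.\ Schwarz \cite{Sch66}.

\begin{definition}
The {\em genus} $g(p)$ of a map $p\co E\to Y$ is the least $k\geq 0$ for
which $Y$ is a union of $k$ open sets, each admitting a continuous section
of $p$. It is infinite if there is no such $k$.
\end{definition}

The topological complexity $\TC(X)$ of M.\ Farber \cite{Far03} is the genus
of the end-point map $PX\to X\times X$, where $PX$ is the space of paths
$[0,1]\to X$ with the compact-open topology. Farber and M.\ Grant
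\cite{FG07} defined a symmetric version $\TCS(X)$, in which the return
journey has to retrace the outward one. They also defined a version
$\TCS_\sigma(X)$ in which, in addition, the half-way point of the motion
between distinct states is prescribed by a map $\sigma$. Their main theorem
(\cite{FG07}, Theorem 26) is the inequality
\begin{equation}\label{FG}
\TCS_\sigma(X)\geq 2\,\cl(X)+1,
\end{equation}
where $X$ is a closed smooth aspherical manifold, $\sigma$ is constant and
$\cl(X)$ is the mod 2 cup-length.

The argument in \cite{FG07} takes place in the space of unordered pairs of
distinct points. It draws on theorems of Steenrod and Haefliger on
equivariant cohomology, the theory of sectional category weight, fibrewise
joins and a spectral sequence. Later work on symmetric motion planning, such
as \cite{GL09}, \cite{BGRT14} and \cite{Gra19}, deals with planners whose
mid-points are unconstrained, and we know of no other proof of (\ref{FG}).

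Here we work in $X\times X$ itself. On the domain of a rule whose motions
all have the same mid-point, both projections to $X$ are null-homotopic.
Near the diagonal, where no rule is given, the projections are homotopic to
each other. If $u=u_1\cdots u_m$ is a longest non-zero product of classes of
positive degree, then
\[
(u_1\times 1)\cdots(u_m\times 1)\,(1\times u_1)\cdots(1\times u_{m-1})\,
(1\times u_m-u_m\times 1)=u\times u\neq 0 .
\]
The last factor vanishes near the diagonal, and each of the other $2m-1$
factors vanishes on the domain of any rule. So $2m-1$ rules cannot cover the
complement of the diagonal, which is what (\ref{FG}) asserts.

The ingredients are all known. The relation between open covers and cup
products is classical (see \cite{Sch66}, Theorem 4), and the last factor is
one of Farber's zero-divisors \cite{Far03}. Our two lemmas adapt elementary
constructions from Lemma 8 and Corollary 9 of \cite{FG07}, and are proved in
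full. Farber and Grant also single out one class $u_m$: they use the
symmetrisation of $u\times u_1\cdots u_{m-1}$, which they show to be
non-zero on the space of unordered pairs by Haefliger's theorem. For
$X=\mathbb{C}P^n$, C.\ A.\ Ipanaque Zapata \cite{Zap17} used the
unsymmetrised class to find the Lusternik-Schnirelmann category of the
complement of the diagonal, starting from a presentation of its cohomology
ring. Multiplying by a zero-divisor makes it unnecessary to know the
cohomology of either space.

In Section \ref{midsec} we state the result, Theorem \ref{main}, and give
examples. In Section \ref{wgtsec}, which may be skipped, we point out that
the weight estimate in the arXiv version of \cite{FG07} fails for the torus,
so that the new proof also closes a gap. Section \ref{proofsec} contains the
proof.

{\em Throughout, $G$ is the group of order two and $K$ is a field.
Cohomology is singular, with coefficients in $K$. Statements of \cite{FG07}
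are cited from its arXiv version.}

\section{Constant mid-point maps}\label{midsec}

Let $X$ be a path-connected Euclidean neighbourhood retract (ENR). Thus we
may regard $X$ as a subspace of some $\R^d$, with a retraction $r\co N\to X$
from an open set $N\subseteq\R^d$ containing $X$. Every closed smooth
manifold is an ENR: embed it smoothly and let $N$ be a tubular
neighbourhood.

Let $F(X;2)$ be the complement of the diagonal in $X\times X$. The group $G$
acts on it by exchanging the coordinates, and we write
$q\co F(X;2)\to B(X;2)$ for the orbit map. Fix $A_0\in X$, let
$\sigma\co F(X;2)\to X$ be the constant map with value $A_0$, and put
\[
E'_\sigma=\{\gamma\in PX\mid \gamma(0)\neq\gamma(1),\ \gamma(1/2)=A_0\}.
\]
Here $G$ acts by reversing paths. Taking end-points gives a map
\[
\pi^\sigma_G\co E'_\sigma/G\to B(X;2).
\]

\begin{definition}[\cite{FG07}]
The {\em symmetric topological complexity of $X$ with mid-point map
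$\sigma$} is $\TCS_\sigma(X)=1+g(\pi^\sigma_G)$.
\end{definition}

The {\em cup-length} $\cl_K(X)$ is the greatest number of classes of
positive degree in $H^*(X)$ having a non-zero product. It is finite, since
$r^*$ embeds $H^*(X)$ in $H^*(N)$, which is zero in degrees above $d$.

\begin{theorem}\label{main}
Let $X$ be a path-connected ENR and $\sigma$ a constant mid-point map. For
every field $K$,
\[
\TCS_\sigma(X)\geq 2\,\cl_K(X)+1.
\]
\end{theorem}

Aspherical spaces are path-connected by definition, so (\ref{FG}) is a
special case, with $K=\Z_2$. The proof is given in Section \ref{proofsec}.

For the two examples below we also need the upper bound
$\TCS_\sigma(X)\leq 2n+1$ for closed connected smooth $n$-manifolds,
$n\geq 1$. It holds because $B(X;2)$ is homotopy equivalent to a complex of
dimension at most $2n-1$; see \cite{FG07}, Propositions 10 and 25.

\begin{example}
The bounds agree whenever $\cl_K(X)=n$. We recover the values given in
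\cite{FG07}: $\TCS_\sigma(T^n)=2n+1$ for the $n$-torus, and
$\TCS_\sigma(\Sigma)=5$ for a closed orientable surface $\Sigma$ of positive
genus.
\end{example}

\begin{example}
For $n\geq 2$ the projective space $\R P^n$ is not aspherical. Its mod 2
cup-length is $n$, so $\TCS_\sigma(\R P^n)=2n+1$. In particular
$\TCS_\sigma(\R P^3)=7$, whereas $\TCS(\R P^3)\leq 6$ by J.\ Gonz\'alez and
P.\ Landweber (\cite{GL09}, Table 1).
\end{example}

\section{A remark on sectional category weight}\label{wgtsec}

Nothing in this section is used in the proof of Theorem \ref{main}. We take
$K=\Z_2$.

A class $u\in H^1(X)$ has an equivariant square
$\alpha_u\in H^2(S^\infty\times_G X^2)$. Its restriction to the diagonal
$\R P^\infty\times X$ is $\mu\times u+1\times u^2$, where $\mu$ generates
$H^1(\R P^\infty)$; see \cite{FG07}, Section 3. Put $\beta_u=j^*\alpha_u$,
where
\[
j\co B(X;2)\simeq S^\infty\times_G F(X;2)\to S^\infty\times_G X^2 .
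\]
Theorem 37 of \cite{FG07} asserts that for aspherical $X$ the class
$\beta_u$ has sectional category weight at least 2. This means that
$f^*\beta_u=0$ for every map $f$ into $B(X;2)$ such that the pull-back
$f^*\pi^\sigma_G$ has genus at most 2. The spectral sequence argument given
there shows that a certain class has positive filtration, but not that it is
zero, and the assertion can fail.

\begin{example}
Let $X=\R^2/\Z^2$ and $S^1=\R/\Z$. Define $c\co S^1\to X$ by $c(x)=(x,0)$,
and choose $u\in H^1(X)$ with $c^*u\neq 0$. Writing $v$ for a unit vector of
$\R^2$, set
\[
f\co \R P^1\times S^1\to B(X;2),\qquad
f(\pm v,x)=\{c(x)-v/4,\ c(x)+v/4\}.
\]
For $x$ in an open arc $J\subset S^1$, choose paths $\gamma_x$ from $c(x)$
to $A_0$ depending continuously on $x$. Move straight from $c(x)-v/4$ to
$c(x)$, along $\gamma_x$, back along $\gamma_x$, and straight on to
$c(x)+v/4$, spending time $1/4$ on each stage. Replacing $v$ by $-v$
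reverses this path, so we have lifted $f$ to $E'_\sigma/G$ over
$\R P^1\times J$. Two arcs cover $S^1$, and hence
$g(f^*\pi^\sigma_G)\leq 2$.

On the other hand, the maps $(\pm v,x)\mapsto[v,c(x)-tv,c(x)+tv]$, for
$0\leq t\leq 1/4$, show that $j\circ f$ is homotopic to the map
$(\pm v,x)\mapsto(\pm v,c(x))$ into the diagonal. Since $c^*(u^2)=0$, we get
$f^*\beta_u=(\mu|_{\R P^1})\times c^*u\neq 0$.
\end{example}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Let $p_1,p_2\co X\times X\to X$ be the projections. We need one observation
about them away from the diagonal, and one near it.

\begin{lemma}\label{away}
If $\pi^\sigma_G$ has a continuous section $s$ over an open set
$V\subseteq B(X;2)$, then $p_1$ and $p_2$ are null-homotopic on
$U=q^{-1}(V)$.
\end{lemma}

\begin{proof}
For $(A,B)\in U$, the orbit $s(q(A,B))$ contains exactly one path
$\gamma_{A,B}$ running from $A$ to $B$. This path depends continuously on
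$(A,B)$. Indeed, let $W,W'\subseteq X$ be disjoint open sets and let
$O\subseteq E'_\sigma$ be the open set of paths from $W$ to $W'$. The orbit
map $\rho\co E'_\sigma\to E'_\sigma/G$ is open and is injective on $O$, so
$\rho|_O$ is a homeomorphism onto its image. On $U\cap(W\times W')$ we have
$\gamma_{A,B}=(\rho|_O)^{-1}(s(q(A,B)))$, and such sets cover $U$.

As $t$ runs from 0 to 1, the maps $(A,B)\mapsto\gamma_{A,B}(t/2)$ and
$(A,B)\mapsto\gamma_{A,B}(1-t/2)$ deform $p_1|_U$ and $p_2|_U$ to the
constant map with value $A_0$.
\end{proof}

\begin{lemma}\label{near}
The projections $p_1$ and $p_2$ are homotopic on some open neighbourhood of
the diagonal in $X\times X$.
\end{lemma}

\begin{proof}
The pairs $(A,B)$ for which the segment from $A$ to $B$ in $\R^d$ lies in
$N$ form an open set containing the diagonal. On this set
$r((1-t)A+tB)$ is a homotopy from $p_1$ to $p_2$.
\end{proof}

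\begin{proof}[Proof of Theorem \ref{main}]
Let $m=\cl_K(X)$. We must show that $g(\pi^\sigma_G)\geq 2m$, and may assume
that $m\geq 1$. Choose $u_1,\dots,u_m\in H^*(X)$ of positive degree with
$u=u_1\cdots u_m\neq 0$. Let $\xi_1,\dots,\xi_{2m}\in H^*(X\times X)$ be, in
this order, the classes
\[
p_1^*u_1,\ \dots,\ p_1^*u_m,\qquad
p_2^*u_1,\ \dots,\ p_2^*u_{m-1},\qquad
p_2^*u_m-p_1^*u_m .
\]
The maximality of $m$ gives $uu_m=0$, and therefore
\begin{equation}\label{product}
\xi_1\cdots\xi_{2m}
=u\times u\pm(uu_m)\times(u_1\cdots u_{m-1})
=u\times u\neq 0 .
\end{equation}
The last step holds because, over a field, the cross product of non-zero
classes is non-zero (K\"unneth theorem).

Suppose that $g(\pi^\sigma_G)\leq 2m-1$. By Lemma \ref{away}, $F(X;2)$ is a
union of open sets $U_1,\dots,U_{2m-1}$, some possibly empty, on each of
which both projections are null-homotopic. Let $U_{2m}$ be the neighbourhood
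given by Lemma \ref{near}. Then $U_1,\dots,U_{2m}$ form an open cover of
$X\times X$, and $\xi_i|_{U_i}=0$ for every $i$. So each $\xi_i$ comes from
a class in $H^*(X\times X,U_i)$, and by naturality of relative cup products
$\xi_1\cdots\xi_{2m}$ comes from
\[
H^*(X\times X,\,U_1\cup\dots\cup U_{2m})=0 .
\]
This contradicts (\ref{product}).
\end{proof}

\end{document}
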